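\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[parfill]{parskip}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ths}{{\widetilde{H}^s(\Omega)}}
\newcommand{\hs}{{\dot{H}^s}}
\newcommand{\Ds}{(-\Delta)^{s}}
\newcommand{\ds}{(-\Delta)^{s/2}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[The fractional Brezis--Nirenberg criterion without blow-up]{The Robin function criterion for the fractional Brezis--Nirenberg problem: a proof without blow-up analysis}
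\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Fractional Laplacian; Brezis--Nirenberg problem; Robin function; critical functions; ground state representation.}

\begin{abstract}
Let $s\in(0,1)$ and $2s<N<4s$, and let $\Ds+a$ be coercive on a bounded open set $\Omega\subset\R^N$. De Nitti and K\"onig extended a theorem of Druet by showing that three properties are equivalent: the Brezis--Nirenberg infimum $S(a)$ is attained, it is smaller than the Sobolev constant, and the Robin function $\phi_a$ is negative somewhere. We give a short proof which needs neither blow-up analysis nor regularity of $\partial\Omega$. We write $\phi_a(z)$ as the minimum of a quadratic functional and average over the pole $z$. If $\phi_a\geq0$, this yields a family of Hardy-type inequalities. By its second variation, any minimizer of $S(a)$ would violate one of them.
\end{abstract}

\maketitle

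\section{Introduction and main results}

Fix $s\in(0,1)$, an integer $N$ with $2s<N<4s$ and a bounded open set $\Omega\subset\R^N$, and put $p:=\frac{2N}{N-2s}$. For $a\in C(\overline\Omega)$ we consider the quadratic forms
\[
\E[u]:=\int_{\R^N}|\ds u|^2\dd x,\qquad \E_a[u]:=\E[u]+\int_\Omega au^2\dd x
\]
on the space $\ths$ of functions in $H^s(\R^N)$ that vanish almost everywhere outside $\Omega$. This paper is about the infimum
\begin{equation}\label{eq:Sa}
S(a):=\inf_{0\neq u\in\ths}\frac{\E_a[u]}{\|u\|_p^2}
\end{equation}
and its position relative to the sharp constant $S$ in the Sobolev inequality $\E[u]\geq S\|u\|_p^2$ on $\R^N$.

For $s=1$, the problem goes back to Brezis and Nirenberg \cite{BrNi}. They showed that $S(a)<S$ forces the existence of a minimizer, and that in dimension three, unlike in higher dimensions, the sign of $a$ does not decide whether $S(a)<S$. Brezis \cite{Br} conjectured that the Robin function of $-\Delta+a$ decides it. Druet \cite{Dr} proved this by a pointwise blow-up analysis, and Esposito \cite{Es} found a simpler blow-up argument based on integral estimates.

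For $s\in(0,1)$, existence results are due to Servadei and Valdinoci \cite{SeVa13,SeVa15}, and the range $2s<N<4s$ takes the place of dimension three. De Nitti and K\"onig \cite{DNK} proved the counterpart of Druet's theorem in this range by adapting Esposito's method. Vaira, Wu and Yang \cite{VWY} recently treated a Hartree nonlinearity along the same lines. These proofs analyze concentrating minimizers for potentials close to the following threshold, which was introduced for $s=1$ by Hebey and Vaugon \cite{HeVa}.

\begin{definition}[Critical function]
A potential $a\in C(\overline\Omega)$ with $S(a)=S$ is \emph{critical} if $S(b)<S$ whenever $b\in C(\overline\Omega)$, $b\leq a$ and $b\neq a$.
\end{definition}

Our aim is to prove the theorem of De Nitti and K\"onig working with one fixed potential and without studying concentration.

\subsection{Main results}

Let $R_z(x):=|x-z|^{2s-N}$, and let $\gamma>0$ be the constant for which $\Ds R_z=\gamma\delta_z$. Note that $R_z\in L^2_{\rm loc}(\R^N)$ because $N<4s$. Suppose that $\Ds+a$ is coercive, that is, $\E_a[u]\gtrsim\E[u]$ on $\ths$. For $z\in\Omega$, the Green's function
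\[
G_a(z,\cdot)=R_z-H_a(z,\cdot)
\]
solves $(\Ds+a)G_a(z,\cdot)=\gamma\delta_z$ in $\Omega$ and vanishes outside $\Omega$. We read this in the weak sense attached to $\ths$: the regular part $H_a(z,\cdot)$ is the unique element $h$ of
\[
\A_z:=\{h\in\hs\,:\,h=R_z\text{ a.e. on }\R^N\setminus\Omega\}
\]
such that
\begin{equation}\label{eq:H}
\E[h,\eta]=\int_\Omega a\,(R_z-h)\,\eta\dd x\qquad\text{for all }\eta\in\ths.
\end{equation}
Here $\hs$ is the homogeneous Sobolev space on $\R^N$. The solution is continuous in $\Omega$ (see Appendix \ref{app:green}), and the \emph{Robin function} is $\phi_a(z):=H_a(z,z)$.

We also need the \emph{bubbles}
\begin{equation}\label{eq:U}
U_{z,\lambda}(x):=\Big(\frac{\lambda}{1+\lambda^2|x-z|^2}\Big)^{\frac{N-2s}{2}},\qquad z\in\R^N,\ \lambda>0.
\end{equation}
They give equality in the Sobolev inequality and satisfy
\begin{equation}\label{eq:Ueq}
\Ds U_{z,\lambda}=c\,U_{z,\lambda}^{p-1},
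\end{equation}
pointwise and weakly in $\hs$, with a constant $c=c_{N,s}>0$; see \cite{Li,CoTa}.

\begin{theorem}[The Robin function criterion]\label{thm:main}
Let $2s<N<4s$, let $\Omega\subset\R^N$ be bounded and open, and let $a\in C(\overline\Omega)$. If $\Ds+a$ is coercive, then each of the following statements implies the others.
\begin{enumerate}
\item[(i)] $\phi_a(z)<0$ for some $z\in\Omega$.
\item[(ii)] $S(a)<S$.
\item[(iii)] The infimum \eqref{eq:Sa} is attained.
\item[(iv)] There are a bubble $U$ and a function $u\in\ths$ with $\E_a[u]<c\int_\Omega U^{p-2}u^2\dd x$.
\end{enumerate}
\end{theorem}

The equivalence of (i), (ii) and (iii) is \cite[Theorem 1.2]{DNK}. The linear condition (iv) is the intermediate step of our proof. We also recover \cite[Corollary 1.3]{DNK}.

\begin{corollary}\label{cor:critical}
The Robin function of a critical potential $a$ satisfies $\inf_\Omega\phi_a=0$.
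\end{corollary}

The asymptotics of $S(a+\eps V)$ and of almost minimizers, which form the second part of \cite{DNK}, are not treated here.

We prove the cycle (i)$\Rightarrow$(ii)$\Rightarrow$(iii)$\Rightarrow$(iv)$\Rightarrow$(i). In \cite{DNK}, the hard direction is the one that ends in (i). It rests on a profile decomposition, a coercivity estimate for the linearized operator, boundary estimates for $\phi_0$ and expansions of the energy. We replace all of these by the averaging argument of Section \ref{sec:lower}. Given $u=Uv$, we use a multiple of $R_zv$ as a trial Green's function with pole $z$, and integrate the resulting inequality in $z$ against $U(z)^{p-2}$. This works because
\[
\int_{\R^N}R_z(x)^2\,U(z)^{p-2}\dd z=\kappa\,U(x)^2,
\]
with a constant $\kappa$ that is finite exactly when $N<4s$. To our knowledge, this argument and the equivalence of (iv) with the other conditions are new.

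The other ingredients are adaptations of known ideas, and we prove them in the form we need.
\begin{itemize}
\item The variational formula for $\phi_a$ in Section \ref{sec:upper} is a fractional analogue of the characterization of the mass by Hermann and Humbert \cite{HeHu}. The test functions there are of the type introduced by Schoen \cite{Sc}.
\item The implication (ii)$\Rightarrow$(iii) is Lieb's argument from \cite{BrNi}.
\item The implication (iii)$\Rightarrow$(iv) is the second variation argument of Druet \cite{Dr}, in the fractional form of \cite[Proposition 3.1]{DNK}; see also \cite{FrLi}. We stop it before the final use of H\"older's inequality, and we read off the constant from \eqref{eq:Ueq} instead of computing it. The balancing condition is due to Hersch \cite{He}. Obtaining it by minimization is also a known device, see \cite{La}.
\item Lemma \ref{lem:gsr} is the ground state representation, for which we refer to \cite{FLS}.
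\end{itemize}

\subsection{Notation}

All functions are real-valued, $\|\cdot\|_q$ is the norm of $L^q(\R^N)$, and integrals without a domain are over $\R^N$. We write $\E[\cdot,\cdot]$ and $\E_a[\cdot,\cdot]$ for the bilinear forms. With $K(x):=\frac12C_{N,s}|x|^{-N-2s}$ and the usual constant $C_{N,s}>0$, we have
\[
\Ds f(x)=2\,\mathrm{P.V.}\!\int(f(x)-f(y))K(x-y)\dd y,\qquad
\E[f]=\iint|f(x)-f(y)|^2K(x-y)\dd x\dd y.
\]
For a weight $w$ and a scalar or vector-valued function $\psi$, we set
\[
\D_w[\psi]:=\iint w(x)w(y)\,|\psi(x)-\psi(y)|^2K(x-y)\dd x\dd y.
\]

We use the following standard facts \cite{BGV,DPV}. The space $\hs$ consists of the $f\in L^p(\R^N)$ for which the double integral $\E[f]$ is finite. It is a Hilbert space with norm $\E[\cdot]^{1/2}$, it contains $H^1(\R^N)$ continuously and $\ths$ as a closed subspace, and it embeds compactly into $L^2(B)$ for every ball $B$. Multiplication by a bounded Lipschitz function is continuous on $H^s(\R^N)$.

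Finally, we regularize $R_z$ by the following multiples of bubbles:
\begin{equation}\label{eq:W}
W_{z,\eps}(x):=(\eps^2+|x-z|^2)^{-\frac{N-2s}{2}},\qquad \Ds W_{z,\eps}=c\,\eps^{2s}\,W_{z,\eps}^{p-1}.
\end{equation}
As $\eps\downarrow0$, the functions $W_{z,\eps}$ increase to $R_z$. The functions $\Ds W_{z,\eps}$ are the $L^1$-preserving dilations about $z$ of one positive integrable function. Their integral is therefore $\gamma$.

From now on, $\Ds+a$ is assumed to be coercive, except in the proof of Corollary \ref{cor:critical}, where this is verified.

\section{Proof of the upper bound}\label{sec:upper}

A single family of test functions gives both a variational formula for $\phi_a$ and the implication (i)$\Rightarrow$(ii).

\begin{proposition}[Dirichlet principle for the Robin function]\label{prop:upper}
For every $z\in\Omega$,
\begin{equation}\label{eq:dirichlet}
\gamma\,\phi_a(z)=\min_{h\in\A_z}\Big\{\E[h]+\int_\Omega a\,(R_z-h)^2\dd x\Big\}.
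\end{equation}
Moreover, there are functions $g_\eps\in\ths$ such that
\begin{equation}\label{eq:upper}
\limsup_{\eps\to0}\big(\E_a[g_\eps]-S\|g_\eps\|_p^2\big)\leq\gamma\,\phi_a(z).
\end{equation}
\end{proposition}

\begin{proof}
Write $h=H_a(z,\cdot)$, $G=R_z-h$ and $W_\eps=W_{z,\eps}$.

\textbf{Step 1:} \emph{The test functions.} Choose $\chi\in C_c^\infty(\Omega)$ equal to $1$ near $z$, and let
\begin{equation}\label{eq:k}
k_\eps:=(1-\chi)(R_z-W_\eps).
\end{equation}
The mean value theorem in the variable $\eps^2$ gives $|k_\eps|+|\nabla k_\eps|\lesssim\eps^2(1+|x|)^{2s-N-2}$. Hence $k_\eps\to0$ in $H^1(\R^N)$, and $h_\eps:=h-k_\eps\to h$ in $\hs$. Define
\[
g_\eps:=W_\eps-h_\eps=G-\chi\,(R_z-W_\eps).
\]
The first expression shows that $g_\eps\in\hs$. The second shows that $g_\eps$ vanishes outside $\Omega$, and that $g_\eps\to G$ in $L^2(\Omega)$ by dominated convergence.

\textbf{Step 2:} \emph{Proof of \eqref{eq:dirichlet}.} By \eqref{eq:H}, replacing $h$ by $h+\eta$ with $\eta\in\ths$ increases the functional in \eqref{eq:dirichlet} by $\E_a[\eta]\geq0$. So $h$ is a minimizer. Taking $\eta=g_\eps$ in \eqref{eq:H}, we find
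\[
\int h\,\Ds W_\eps\dd x=\E[h,W_\eps]=\E[h,h_\eps]+\int_\Omega a\,G\,g_\eps\dd x.
\]
The left side tends to $\gamma h(z)$, because $h\in L^p$ is continuous at $z$ and $\Ds W_\eps$ is an approximate identity of mass $\gamma$ bounded by $c\,\eps^{2s}|x-z|^{-N-2s}$. By Step 1 we obtain
\begin{equation}\label{eq:value}
\gamma\,\phi_a(z)=\E[h]+\int_\Omega a\,G^2\dd x.
\end{equation}

\textbf{Step 3:} \emph{Proof of \eqref{eq:upper}.} Since $\E[W_\eps]=S\|W_\eps\|_p^2$, equation \eqref{eq:W} can be written as $\Ds W_\eps=S\|W_\eps\|_p^{2-p}W_\eps^{p-1}$. H\"older's inequality then gives
\[
2\E[W_\eps,g_\eps]-\E[W_\eps]\leq2S\|W_\eps\|_p\|g_\eps\|_p-S\|W_\eps\|_p^2\leq S\|g_\eps\|_p^2.
\]
The left side equals $\E[g_\eps]-\E[h_\eps]$, as $h_\eps=W_\eps-g_\eps$. Thus
\[
\E_a[g_\eps]-S\|g_\eps\|_p^2\leq\E[h_\eps]+\int_\Omega a\,g_\eps^2\dd x,
\]
and the right side tends to $\gamma\phi_a(z)$ by Step 1 and \eqref{eq:value}.
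\end{proof}

\section{Proof of the lower bound: averaging over the pole}\label{sec:lower}

This section proves (iv)$\Rightarrow$(i), in the following contrapositive form.

\begin{proposition}[A Hardy-type inequality]\label{prop:lower}
If $\phi_a\geq0$ in $\Omega$, then for every bubble $U$ and every $u\in\ths$,
\[
\E_a[u]\geq c\int_\Omega U^{p-2}u^2\dd x.
\]
\end{proposition}

We deduce the proposition from an inequality for each single pole.

\begin{lemma}\label{lem:pole}
Suppose that $\phi_a\geq0$ in $\Omega$, and let $v\in\ths$. Then, for almost every $z\in\R^N$,
\begin{equation}\label{eq:pole}
\D_{R_z}[v]+\int_\Omega a\,R_z^2\,v^2\dd x\geq0.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
On $\Omega$, the function $1/U$ agrees with a bounded Lipschitz function, so $v:=u/U\in\ths$. By \eqref{eq:average} and the Cauchy--Schwarz inequality,
\[
\int R_z(x)R_z(y)\,U(z)^{p-2}\dd z\leq\kappa\,U(x)U(y),\qquad\text{with equality for }x=y.
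\]
Multiply \eqref{eq:pole} by $U(z)^{p-2}$ and integrate over $z\in\R^N$. We use the inequality in the first term, whose integrand is nonnegative, and the equality in the second, which is absolutely integrable. After division by $\kappa$, this gives
\[
0\leq\D_U[v]+\int_\Omega a\,U^2v^2\dd x.
\]
By \eqref{eq:gsrW} and \eqref{eq:Ueq}, we have $\D_U[v]=\E[u]-c\int U^{p-2}u^2\dd x$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:pole}]
Take a representative of $v$ that vanishes everywhere outside $\Omega$. Since $\E[v]<\infty$ and $R_0\in L^2_{\rm loc}$, Fubini's theorem shows that for almost every $z$ we have $R_zv\in L^2$ and
\[
I(z):=\int\frac{|v(x)-v(z)|^2}{|x-z|^{N+2s}}\dd x<\infty.
\]
Fix such a $z$. We may assume that $\D_{R_z}[v]<\infty$.

\textbf{Step 1.} We claim that $f:=R_z\cdot(v(z)-v)$ satisfies
\begin{equation}\label{eq:f}
f\in\hs\qquad\text{and}\qquad\E[f]\leq\D_{R_z}[v].
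\end{equation}
Let $f_\eps:=W_{z,\eps}\cdot(v(z)-v)\in\hs$. By \eqref{eq:gsrW} and \eqref{eq:W},
\[
\E[f_\eps]=c\,\eps^{2s}\int\frac{|v(x)-v(z)|^2}{(\eps^2+|x-z|^2)^N}\dd x+\D_{W_{z,\eps}}[v]\leq c\,\eps^{4s-N}I(z)+\D_{R_z}[v],
\]
where we used $(\eps^2+r^2)^N\geq\eps^{N-2s}r^{N+2s}$ and $W_{z,\eps}\leq R_z$. Now $4s>N$, and $f_\eps\to f$ almost everywhere. Sobolev's inequality and Fatou's lemma give $f\in L^p$. Fatou's lemma for the double integral $\E[f_\eps]$ then gives \eqref{eq:f}.

\textbf{Step 2.} If $v(z)\neq0$, then $z\in\Omega$, and $h:=f/v(z)$ belongs to $\A_z$ with $R_z-h=R_zv/v(z)$. By \eqref{eq:dirichlet},
\[
0\leq\gamma\,\phi_a(z)\,v(z)^2\leq\E[f]+\int_\Omega a\,R_z^2v^2\dd x.
\]
If $v(z)=0$, then $f=-R_zv\in\ths$, and the right side equals $\E_a[f]$, which is nonnegative by coercivity. In both cases \eqref{eq:pole} follows from \eqref{eq:f}.
\end{proof}

\section{The second variation at a minimizer}\label{sec:second}

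We now prove (iii)$\Rightarrow$(iv).

\begin{proposition}[Minimizers violate the Hardy-type inequality]\label{prop:second}
If $u\in\ths$ attains $S(a)$, then there is a bubble $U$ such that
\[
\E_a[u]<c\int_\Omega U^{p-2}u^2\dd x.
\]
\end{proposition}

To the bubble $U=U_{z,\lambda}$ we attach the inverse stereographic projection $\Phi=\Phi_{z,\lambda}:\R^N\to\mathbb S^N$,
\[
\Phi(x):=\Big(\frac{2\lambda(x-z)}{1+\lambda^2|x-z|^2},\ \frac{1-\lambda^2|x-z|^2}{1+\lambda^2|x-z|^2}\Big).
\]
Its components are the logarithmic derivatives of $U$ in the parameters, up to constant factors:
\begin{equation}\label{eq:deriv}
\partial_{z_i}U=\tfrac{N-2s}{2}\,\lambda\,U\Phi_i\quad(1\leq i\leq N),\qquad\partial_\lambda U=\tfrac{N-2s}{2}\,\lambda^{-1}U\Phi_{N+1}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:second}]
Normalize $\|u\|_p=1$ and let $\mu:=S(a)=\E_a[u]$. By Lemma \ref{lem:balance} below, we can choose $U$ so that $\int|u|^p\Phi\dd x=0$.

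For $\eta\in\ths$, the function $t\mapsto\E_a[u+t\eta]-\mu\|u+t\eta\|_p^2$ is nonnegative and vanishes at $t=0$. It is $C^2$ near $0$ since $p>2$. Its first and second derivatives at $0$ give
\begin{align}
\E_a[u,\eta]&=\mu\int|u|^{p-2}u\eta\dd x,\label{eq:first}\\
\E_a[\eta]&\geq(p-1)\,\mu\int|u|^{p-2}\eta^2\dd x\qquad\text{if }\int|u|^{p-2}u\eta\dd x=0.\label{eq:secondvar}
\end{align}
We apply \eqref{eq:secondvar} with $\eta=u\Phi_i$, then \eqref{eq:gsr}, and then \eqref{eq:first} with $\eta=u\Phi_i^2$:
\[
(p-1)\,\mu\int|u|^p\Phi_i^2\dd x\leq\E_a[u\Phi_i]=\E_a[u,u\Phi_i^2]+\D_u[\Phi_i]=\mu\int|u|^p\Phi_i^2\dd x+\D_u[\Phi_i].
\]
Since $|\Phi|=1$, summing over $i$ yields $(p-2)\mu\leq\D_u[\Phi]$.

Write $u=Uv$ and $M(x,y):=U(x)U(y)|\Phi(x)-\Phi(y)|^2K(x-y)$. This kernel is symmetric and is positive for $x\neq y$. We have $2v(x)v(y)\leq v(x)^2+v(y)^2$, and this is strict on a set of positive measure, because $v$ vanishes outside $\Omega$ but not almost everywhere. Together with \eqref{eq:linearized}, this gives
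\[
(p-2)\mu\leq\iint v(x)v(y)M(x,y)\dd x\dd y<\iint v(x)^2M(x,y)\dd x\dd y=(p-2)\,c\int U^pv^2\dd x.
\]
Dividing by $p-2$ completes the proof.
\end{proof}

It remains to justify the choice of $U$.

\begin{lemma}[Balancing]\label{lem:balance}
Let $u\in L^p(\R^N)$ vanish outside $\Omega$, with $\|u\|_p=1$. Then $\int|u|^p\Phi_{z,\lambda}\dd x=0$ for some $z\in\R^N$ and $\lambda>0$.
\end{lemma}

\begin{proof}
By \eqref{eq:deriv}, it suffices to find a critical point of the smooth function
\[
F(z,\lambda):=-\frac{2}{N-2s}\int|u|^p\log U_{z,\lambda}\dd x=\int|u|^p\log\big(\lambda^{-1}+\lambda|x-z|^2\big)\dd x.
\]
Choose $\delta>0$ such that $\int_B|u|^p\dd x\leq\frac14$ for every ball $B$ of radius $\delta$. The last logarithm is at least $-\log\lambda$ everywhere, and at least $\log(\lambda\delta^2)$ outside $B_\delta(z)$. Hence $F\geq-\log\lambda$, and for $\lambda\geq1/\delta$ also
\[
F\geq-\tfrac14\log\lambda+\tfrac34\log(\lambda\delta^2).
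\]
So $F\to\infty$ as $\lambda\to0$ or $\lambda\to\infty$, uniformly in $z$. Since $\Omega$ is bounded, also $F\to\infty$ as $|z|\to\infty$, locally uniformly in $\lambda$. Therefore $F$ attains its minimum.
\end{proof}

\section{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If (i) holds, then \eqref{eq:upper} gives $\E_a[g_\eps]<S\|g_\eps\|_p^2$ for small $\eps$, which is (ii). Proposition \ref{prop:second} shows that (iii) implies (iv), and Proposition \ref{prop:lower} shows that (iv) implies (i).

It remains to show that (ii) implies (iii). Let $\mu:=S(a)\in(0,S)$, and let $(u_n)$ be a minimizing sequence with $\|u_n\|_p=1$. By coercivity, we may assume that $u_n\to u$ weakly in $\ths$, in $L^2$ and almost everywhere. Put $r_n:=u_n-u$. The Brezis--Lieb lemma \cite{BrLi} states that, for a bounded sequence in $L^p$ converging almost everywhere, $\|u_n\|_p^p=\|u\|_p^p+\|r_n\|_p^p+o(1)$. As $p>2$, it follows that $\|u\|_p^2+\|r_n\|_p^2\geq1+o(1)$. Therefore
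\[
\mu+o(1)=\E_a[u]+\E[r_n]\geq\mu\|u\|_p^2+S\|r_n\|_p^2\geq\mu+(S-\mu)\|r_n\|_p^2+o(1).
\]
Hence $\|r_n\|_p\to0$, so that $\|u\|_p=1$. The first equality gives $\E_a[u]\leq\mu$, so $u$ is a minimizer.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:critical}]
Since $S(a)=S$, we have $\E_a[u]\geq S\|u\|_p^2\gtrsim\|u\|_2^2$ on $\ths$. As $a$ is bounded, $\Ds+a$ is coercive, and Theorem \ref{thm:main} gives $\phi_a\geq0$.

Let $\eps_n\downarrow0$. For large $n$, the operator $\Ds+a-\eps_n$ is coercive, and $S(a-\eps_n)<S$ by criticality. By Theorem \ref{thm:main} and \eqref{eq:dirichlet}, there are $z_n\in\Omega$ and $h_n\in\A_{z_n}$ such that $G_n:=R_{z_n}-h_n$ satisfies
\begin{equation}\label{eq:cor}
\E[h_n]+\int_\Omega a\,G_n^2\dd x<\eps_nm_n^2,\qquad m_n:=\|G_n\|_2.
\end{equation}
By \eqref{eq:dirichlet} for the potential $a$, we get $\gamma\phi_a(z_n)<\eps_nm_n^2$. It thus suffices to show that $(m_n)$ is bounded.

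Suppose that $m_n\to\infty$ along a subsequence. By \eqref{eq:cor}, the sequence $h_n/m_n$ is bounded in $\hs$, so we may assume that it converges to some $h$, weakly in $\hs$ and in $L^2_{\rm loc}$. Since $R_{z_n}$ is bounded in $L^2_{\rm loc}$, we have $G_n/m_n\to-h$ in $L^2_{\rm loc}$. Hence $h\in\ths$ and $\|h\|_2=1$, while \eqref{eq:cor} gives $\E_a[h]\leq0$. This contradicts coercivity.
\end{proof}

\appendix

\section{Green's function}\label{app:green}

For completeness, we check that $\phi_a(z)$ is well defined on every bounded open set.

The function $k_1$ from \eqref{eq:k} lies in $H^1(\R^N)$, and its definition does not involve $H_a$. Thus $W_{z,1}+k_1\in\A_z$, and $\A_z$ is a translate of $\ths$. By coercivity and the Lax--Milgram theorem, \eqref{eq:H} has exactly one solution $h\in\A_z$.

Extend $F:=a(R_z-h)\in L^2(\Omega)$ by zero. Its Riesz potential $\gamma^{-1}R_0*F\in\hs$ is continuous, because $R_0\in L^2_{\rm loc}$. The difference $h-\gamma^{-1}R_0*F$ lies in $L^p(\R^N)$ and is annihilated by $\Ds$ in $\Omega$ in the sense of distributions. By Weyl's lemma for $\Ds$ \cite{BoBy}, such a function has a continuous representative in $\Omega$. The same is therefore true of $h$.

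\section{Auxiliary computations}

\begin{lemma}[Ground state representation]\label{lem:gsr}
If $w$, $w\psi$ and $w\psi^2$ belong to $\hs$, then
\begin{equation}\label{eq:gsr}
\E[w\psi]=\E[w,w\psi^2]+\D_w[\psi].
\end{equation}
If $W$ is a multiple of a bubble and $\psi=t+v$ with $t\in\R$ and $v\in H^s(\R^N)$, then
\begin{equation}\label{eq:gsrW}
\E[W\psi]=\int\psi^2\,W\,\Ds W\dd x+\D_W[v].
\end{equation}
\end{lemma}

\begin{proof}
Writing $w_x=w(x)$ and so on, we have
\[
(w_x\psi_x-w_y\psi_y)^2=(w_x-w_y)(w_x\psi_x^2-w_y\psi_y^2)+w_xw_y(\psi_x-\psi_y)^2.
\]
Integration against $K(x-y)$ gives \eqref{eq:gsr}, and hence \eqref{eq:gsrW} for $v\in C_c^\infty(\R^N)$. Each term of \eqref{eq:gsrW} is continuous in $v\in H^s(\R^N)$, because $W$ is bounded and Lipschitz and $W\Ds W\in L^1\cap L^\infty$. The general case follows by density.
\end{proof}

\begin{lemma}[Two identities for bubbles]
Let $U$ be a bubble and $\Phi$ the map attached to it in Section \ref{sec:second}. There is $\kappa=\kappa_{N,s}\in(0,\infty)$ such that, for all $x\in\R^N$,
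\begin{align}
\int R_z(x)^2\,U(z)^{p-2}\dd z&=\kappa\,U(x)^2,\label{eq:average}\\
\int U(y)\,|\Phi(x)-\Phi(y)|^2K(x-y)\dd y&=(p-2)\,c\,U(x)^{p-1}.\label{eq:linearized}
\end{align}
\end{lemma}

\begin{proof}
Let $\rho:=U^{2/(N-2s)}$, so that $U^{p-2}=\rho^{2s}$. The map $\Phi$ has Jacobian $(2\rho)^N$ and satisfies $|\Phi(x)-\Phi(z)|^2=4\rho(x)\rho(z)|x-z|^2$; see \cite[Section 4.4]{LiLo}. The substitution $\zeta=\Phi(z)$ turns the left side of \eqref{eq:average} into
\[
2^{N-4s}\,U(x)^2\int_{\mathbb S^N}|\Phi(x)-\zeta|^{-2(N-2s)}\dd\zeta.
\]
The last integral is independent of $x$ by rotation invariance, and it is finite because $2(N-2s)<N$.

For \eqref{eq:linearized}, differentiate \eqref{eq:Ueq} in the parameters. By \eqref{eq:deriv}, this gives $\Ds(U\Phi)=(p-1)\,c\,U^{p-1}\Phi$. Since $|\Phi|=1$, we have
\[
U(y)\,|\Phi(x)-\Phi(y)|^2=2\,\Phi(x)\cdot\big(U(x)\Phi(x)-U(y)\Phi(y)\big)-2\big(U(x)-U(y)\big).
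\]
The left side of \eqref{eq:linearized} therefore equals $\Phi\cdot\Ds(U\Phi)-\Ds U=(p-2)\,c\,U^{p-1}$ at the point $x$.
\end{proof}

\end{document}
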